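\documentclass[12pt]{article}

\usepackage[authoryear]{natbib}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{times}

\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eul}{\mathcal{E}}
\newcommand{\EG}{\mathsf{E}}

\newtheorem{lemma}{Lemma}
\newtheorem{Teo}{Theorem}
\newtheorem{col}{Corollary}
\newtheorem{ex}{Example}

\title{Gradient statistic: the null expansion from a Stein-type identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansion to order $n^{-1}$, due to Vargas, Ferrari and
Lemonte, of the null distribution of the gradient statistic with nuisance parameters.
The statistic is a directional derivative of the profile log-likelihood, so
differentiation under the integral sign yields a Stein-type equation for it. All three
coefficients follow from this equation, the central limit theorem and a few normal
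moments. No prior, posterior expansion or shrinkage limit is needed. The proof also
corrects some nuisance-parameter terms in the 2012 preprint.\\

\noindent {\it Key-words:} Asymptotic expansion; Bartlett-type correction; Gradient
statistic; Profile likelihood; Stein's identity.
\end{abstract}

\section{Introduction}

The gradient test of \cite{Terrell2002} is a companion of the likelihood ratio, Wald
and score tests that needs no information matrix. Consider independent observations
$x_1,\ldots,x_n$ with density $f(\cdot;\theta)$, where
$\theta=(\theta_1,\theta_2)\in\mathbb{R}^q\times\mathbb{R}^{p-q}$. Write
$\ell(\theta)=n^{-1}\sum_i\log f(x_i;\theta)$ and let $U=(U_1,U_2)$ be its gradient.
For the hypothesis $\mathcal{H}_0:\theta_1=\theta_{10}$ the statistic is
\[
S=nU(\widetilde\theta)^\top(\widehat\theta-\widetilde\theta)
=nU_1(\widetilde\theta)^\top(\widehat\theta_1-\theta_{10}),
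\]
where $\widehat\theta$ maximises $\ell$ freely and $\widetilde\theta$ maximises it
subject to $\mathcal{H}_0$. Its limiting null distribution is $\chi^2_q$.

\cite{VFL2012,VFL2013} found the term of order $n^{-1}$ in this approximation, and with
it a Bartlett-type correction in the sense of \cite{CF1991}. Results of this kind were
traditionally derived by computing multivariate Edgeworth series
\citep{Hayakawa1977,Harris1985}; see \cite{Kakizawa2012} for general classes of
statistics. Vargas et al.\ used instead the shrinkage argument
\citep{BG1990,GM1991,MR2000}. They start from the second-order marginal posterior density
of \cite{CM2010} and compute the posterior characteristic function of $S$. They then take
its sampling expectation, integrate against the prior, shrink the prior to a point and
invert.

Our starting point is more elementary. For a simple null hypothesis, differentiating
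$E_\theta(\widehat\theta)$ under the integral sign, when this is allowed, gives
\begin{equation}\label{mean}
E_\theta(S)=p+\operatorname{div}E_\theta(\widehat\theta-\theta).
\end{equation}
Thus the correction to the mean of $S$ comes from the first-order bias of
$\widehat\theta$. We show that the same differentiation, with a weight $\e^{\xi S}$ and in
the direction of the profile likelihood, determines the whole expansion. It expresses the
second-order term through first-order terms, and a second use of it reduces those to
normal moments.

The ingredients have a history. The differentiation is the one behind the identities of
\cite{Bartlett1953}, and we use it as \cite{Stein1981} uses normal integration by parts.
For Stein's method in chi-square approximation see \cite{GPR2017} and \cite{AR2020}. The
closest idea known to us is that of \cite{W1986,W1989} and \cite{WW2000}, whose `very
weak' expansions hold after averaging over $\theta$; in the last two papers they come from
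Stein's identity applied to a posterior density. We borrow this mode of convergence.
Once averaged over $\theta$, our identity is an integration by parts in the parameter,
which is also what drives the shrinkage argument. The simplification comes from applying
it directly to $S$, before any density is expanded.

Section~\ref{main} states the theorem and compares it with the 2012 formulas.
Sections~\ref{one} and~\ref{orth} check it against exact distributions, and
Section~\ref{disc} comments on the method. Appendix~1 contains the proof, and Appendix~2
the routine regularity arguments.

\section{The main result}\label{main}

Put $D_j=\partial/\partial\theta^j$, where $\theta^j$ is the $j$th coordinate, and
$U_{jr}=D_jD_r\ell$, $U_{jrs}=D_jD_rD_s\ell$, etc. Cumulants refer to one observation,
with commas separating the derivatives involved: $\kappa_{jrs}=E(U_{jrs})$,
$\kappa_{jr,s}={\rm cov}(U_{jr},D_s\ell)$, and so on. Let $K=-((\kappa_{jr}))$ be the
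information matrix, $K^{-1}=((\kappa^{j,r}))$, and
\[
A=((a^{jr}))=\begin{bmatrix}0&0\\0&K_{22}^{-1}\end{bmatrix},\qquad
M=((m^{jr}))=K^{-1}-A .
\]
Repeated indices are summed from $1$ to $p$. Two third-order arrays can be contracted
with three symmetric matrices in two ways, which we denote by
\[
[b,c,e]=\kappa_{jrs}\kappa_{klu}b^{jr}c^{sk}e^{lu},\qquad
(b,c,e)=\kappa_{jrs}\kappa_{klu}b^{jk}c^{rl}e^{su}.
\]

Let $\theta_0$ be the true value, which satisfies $\mathcal{H}_0$. We make the following
assumptions, for $\theta$ in a neighbourhood of $\theta_0$.
\begin{itemize}
\item[(C1)] The support of $f$ is free of $\theta$ and $K$ is positive definite. The
first four derivatives of $\log f(x;\theta)$ in $\theta$, and a Lipschitz constant of the
fourth, are bounded by a function $B(x)$ with $\sup_\theta E_\theta(B^5)<\infty$.
\item[(C2)] Under $\theta_0$, the estimators $\widehat\theta$ and $\widetilde\theta$ lie in
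any fixed neighbourhood of $\theta_0$ with probability $1-o(n^{-1})$.
\item[(C3)] Let $Z$ list the derivatives of $\log f(x_1;\theta)$ of orders one to four.
After components that are affine functions of the others are deleted, $Z$ satisfies
Cram\'er's condition $\limsup_{\|t\|\to\infty}|E_\theta\exp({\rm i}t^\top Z)|<1$.
\end{itemize}
Vargas et al.\ refer to \cite{Hayakawa1977} for regularity, and conditions of the above
kind are the usual ones for justifying his formal expansions \citep{CG1979}. Condition
(C2) is automatic when the likelihood equations have unique roots. Something like (C3) is
indispensable, since for Bernoulli data the distribution function of $S$ has jumps of
order $n^{-1/2}$. By (C1) and uniform integrability, the moments of $Z$ up to order four
are continuous in $\theta$, the Bartlett identities hold, $\kappa_{jr}$ is of class $C^2$
and $\kappa_{jrs}$ is of class $C^1$.

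\begin{Teo}\label{thm}
Let $G_k$ be the $\chi^2_k$ distribution function. Under $\mathcal{H}_0$ and
{\rm (C1)--(C3)}, uniformly in $x$,
\begin{equation}\label{cdf}
\Pr(S\le x)=G_q(x)+\frac{1}{24n}\sum_{i=0}^3R_iG_{q+2i}(x)+o(n^{-1}),
\end{equation}
where $R_1=A_1-2A_2+3A_3$, $R_2=A_2-3A_3$, $R_3=A_3$, $R_0=-(R_1+R_2+R_3)$ and, at
$\theta_0$,
\begin{align*}
A_1&=12D_jD_rm^{jr}-6D_u\bigl\{\kappa_{jrs}(m^{jr}m^{su}+2a^{jr}m^{su}+2m^{jr}a^{su})\bigr\}\\
&\quad+6\kappa_{jrsu}m^{jr}a^{su}+3[m,m,a]+6[m,a,a]+3[a,m,a]+6(m,a,a),\\
A_2&=6D_u(\kappa_{jrs}m^{jr}m^{su})-3\kappa_{jrsu}m^{jr}m^{su}\\
&\quad-3[m,m,a]-3[m,a,m]-6(m,m,a)-3A_3,\\
A_3&=\tfrac34[m,m,m]+\tfrac12(m,m,m).
\end{align*}
\end{Teo}
\begin{proof}
See Appendix 1.
\end{proof}

To recover the form used by \cite{VFL2012}, carry out the differentiations. Writing
derivatives of cumulants as superscripts in parentheses, the rule for inverse matrices
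gives
\[
D_u\kappa^{j,r}=\kappa^{j,k}\kappa_{kl}^{(u)}\kappa^{l,r},\qquad
D_ua^{jr}=a^{jk}\kappa_{kl}^{(u)}a^{lr}.
\]
With $m^{jr}=\kappa^{j,r}-a^{jr}$, the product rule then yields
\begin{align*}
A_1&=3[m,m,a]+6[m,a,a]+3[a,m,a]+6(m,a,a)\\
&\quad-6\kappa_{jrs,u}m^{jr}a^{su}-6\kappa_{jrs}^{(u)}(m^{jr}\kappa^{s,u}+2m^{ju}a^{rs})\\
&\quad-6\kappa_{jrs}\kappa_{kl}^{(u)}\bigl\{(\kappa^{s,u}+a^{su})(\kappa^{j,k}\kappa^{l,r}-a^{jk}a^{lr})
+m^{jr}(\kappa^{s,k}\kappa^{l,u}+a^{sk}a^{lu})\\
&\qquad\qquad+2a^{rs}(\kappa^{j,k}\kappa^{l,u}-a^{jk}a^{lu})+2a^{rk}a^{ls}m^{ju}\bigr\}\\
&\quad+12\kappa_{jr}^{(s)}\kappa_{kl}^{(u)}\bigl(\kappa^{s,j}\kappa^{r,k}\kappa^{l,u}-a^{sj}a^{rk}a^{lu}
+\kappa^{s,k}\kappa^{l,j}\kappa^{r,u}-a^{sk}a^{lj}a^{ru}\bigr)\\
&\quad+12\kappa_{su}^{(jr)}(\kappa^{j,s}\kappa^{u,r}-a^{js}a^{ur}),\\[4pt]
A_2&=-3[m,m,a]-3[m,a,m]-6(m,m,a)-\tfrac94[m,m,m]-\tfrac32(m,m,m)\\
&\quad+6\kappa_{jrs}\kappa_{kl}^{(u)}\bigl\{m^{su}(\kappa^{j,k}\kappa^{l,r}-a^{jk}a^{lr})
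+m^{jr}(\kappa^{s,k}\kappa^{l,u}-a^{sk}a^{lu})\bigr\}\\
&\quad+3(\kappa_{jrsu}+2\kappa_{jrs,u})m^{jr}m^{su}.
\end{align*}
Here $\kappa_{jr}^{(s)}=\kappa_{jrs}+\kappa_{jr,s}$,
$\kappa_{jrs}^{(u)}=\kappa_{jrsu}+\kappa_{jrs,u}$ and
$\kappa_{su}^{(jr)}=\kappa_{jrsu}+\kappa_{j,rsu}+\kappa_{jsu,r}+\kappa_{jr,su}+\kappa_{j,r,su}$.

These expressions agree with Theorem~1 of \cite{VFL2012} except in three respects, where
the preprint must be corrected.
\begin{itemize}
\item[(i)] In the first line of its $A_1$, $\kappa^{s,k}$ should be $m^{sk}$, as it is in
its Appendix~1.
\item[(ii)] The term $6\kappa_{jrs,u}m^{jr}a^{su}$ should have a minus sign, as its
Appendix~1 also implies.
\item[(iii)] In $A_1$, $9[a,m,a]$ should be $3[a,m,a]+6(m,a,a)$. In $A_2$, $9[m,a,m]$
should be $3[m,a,m]+6(m,m,a)$.
\end{itemize}
Section~\ref{orth} shows that the uncorrected formulas fail for normal samples. We claim
no priority for the corrected values: the same contractions appear in the formulas for
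generalised linear models that \cite{VFL2013b} derived from the journal version. For a
simple hypothesis $A=0$, so nothing changes, and we recover the pattern of \eqref{mean}.

\begin{col}
If $q=p$, then $A_1=12D_jb^j$, where
$b^j=D_r\kappa^{j,r}-\frac12\kappa_{rsu}\kappa^{r,s}\kappa^{u,j}$ is $n$ times the
first-order bias of $\widehat\theta^j$ given by \cite{CS1968}.
\end{col}

The distribution on the right of \eqref{cdf} has mean $q+A_1/(12n)$ and variance
$2q+(A_1+A_2)/(3n)$ to order $n^{-1}$. We use these two values in the checks below.

\section{The one-parameter case}\label{one}

For a scalar parameter $\phi$, with primes denoting derivatives, Theorem~\ref{thm} reads
\[
A_1=12\Bigl(\frac1K\Bigr)''-6\Bigl(\frac{\kappa_{\phi\phi\phi}}{K^2}\Bigr)',\qquad
A_2=6\Bigl(\frac{\kappa_{\phi\phi\phi}}{K^2}\Bigr)'-\frac{3\kappa_{\phi\phi\phi\phi}}{K^2}-3A_3,\qquad
A_3=\frac{5\kappa_{\phi\phi\phi}^2}{4K^3}.
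\]

\begin{ex}(Exponential distribution with mean $\phi$)\end{ex}
From $K=\phi^{-2}$, $\kappa_{\phi\phi\phi}=4\phi^{-3}$ and
$\kappa_{\phi\phi\phi\phi}=-18\phi^{-4}$ we get $A_1=0$, $A_2=18$ and $A_3=20$, as in
\cite{VFL2012}. The statistic $S=n(\bar x/\phi_0-1)^2$ has exact mean $1$ and variance
$2+6/n$, in agreement with these values.

\section{Models with orthogonal parameters}\label{orth}

Take observations from $N_k(\mu,\phi I)$. The diagonal blocks of $K^{-1}$ are $\phi I$ and
$2\phi^2/k$. For indices $j,r$ belonging to $\mu$, the non-zero cumulants needed are
$\kappa_{jr\phi}=\delta_{jr}/\phi^2$, $\kappa_{\phi\phi\phi}=2k/\phi^3$ and
$\kappa_{jr\phi\phi}=-2\delta_{jr}/\phi^3$.

\begin{ex}(Testing the mean)\end{ex}
Here $[m,a,a]=8$, $[m,a,m]=2k$, $(m,m,a)=2$, and the other contractions vanish. Hence
$A_1=-24-24+48=0$ and $A_2=-6(k+2)$. In fact $S/(nk)$ has the beta distribution with
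parameters $k/2$ and $k(n-1)/2$. So $S$ has mean $k$ and variance
$2k-2(k+2)/n+O(n^{-2})$, which confirms both values. The uncorrected formulas give $24$
and $-18k$.

\begin{ex}(Testing the variance)\end{ex}
Now $[m,m,a]=8$, $[m,a,a]=0$, $[a,m,a]=2k$ and $(m,a,a)=2$, which leads to $A_1=6(k-2)$.
In fact $S$ is distributed as $\frac12nk\{\chi^2_{k(n-1)}/(nk)-1\}^2$, whose mean is
$1+(k-2)/(2n)$. The uncorrected formula gives $A_1=18k+24$.

\section{Discussion}\label{disc}

The calculation in Appendix~1 consists of one Taylor expansion and two uses of the exact
identity \eqref{stein}. Neither a sampling density nor a posterior density is expanded
in it, and the only distribution theory it needs is first order. The mixed cumulants,
which make the expanded formulas long, never occur. They arise only when the derivatives
in Theorem~\ref{thm} are written out.

One further result is quoted, the theorem of \cite{BG1978} on smooth functions of sample
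means. It tells us that some expansion of the distribution function exists, and we take
no coefficient from it. The earlier proof needs such a result as well, at the point where
it inverts an approximate characteristic function.

\appendix
\section*{Appendix 1}
\subsection*{Proof of Theorem \ref{thm}}

We let $\theta$ range over a small open ball $N_0$ centred at $\theta_0$, and move the
hypothesis with it. Thus $\widetilde\theta$ and $S$ are the functions of $\theta_1$
obtained by testing the true value. Let $\ell_p(\theta_1)=\ell(\widetilde\theta)$ be the
profile log-likelihood, and put
\[
\eps=n^{-1/2},\qquad w=(\theta-\widehat\theta)/\eps,\qquad
\partial_j=\eps D_j=\partial/\partial w^j ,
\]
the data being fixed when we differentiate. Appendix~2 provides an event $\Omega$, which
does not depend on $\theta$, with the following standard properties:
\begin{itemize}
\item $\Pr_\theta(\Omega)=1-o(n^{-1})$, and on $\Omega$ both $\ell$ and $\ell_p$ are
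strongly concave and have four bounded Lipschitz derivatives, with constants free of $n$;
\item $w$ is asymptotically $N(0,K^{-1})$, and $E_\theta(\|w\|^51_\Omega)$ is bounded in
$n$ and $\theta$.
\end{itemize}

Form $\widehat A$ and $\widehat M$ from the observed information
$\widehat K=-\ell''(\widehat\theta)$, and set $|w|^2=w^\top\widehat Kw$. Split
\[
w=y+z,\qquad y=\widehat M\widehat Kw,\qquad z=\widehat A\widehat Kw .
\]
These are complementary orthogonal projections for $|\cdot|$, and $z$ is the projection
on the nuisance coordinates. So $y$ has the same first $q$ coordinates as $w$ and is
determined by them, and $\partial_jy^j=q$. The operator $\Eul=y^j\partial_j$ multiplies a
term of degree $k$ in $y$ by $k$. Since $\ell_p'=U_1(\widetilde\theta)$, the definition of
$S$ says that
\begin{equation}\label{euler}
S=-\Eul(n\ell_p).
\end{equation}
In particular $S\ge0$ on $\Omega$, by concavity. Let
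\[
T=\tfrac16U_{jrs}(\widehat\theta)w^jw^rw^s,\qquad
F=\tfrac1{24}U_{jrsu}(\widehat\theta)w^jw^rw^sw^u,
\]
and let $T_k$ and $F_k$ be their parts of degree $k$ in $y$. Write $T_2=t_sz^s$, where
$t_s=\frac12U_{jrs}(\widehat\theta)y^jy^r$, and put
$Q=F_4+\frac12\widehat a^{su}t_st_u$.

\begin{lemma}\label{taylor}
On $\Omega$,
\begin{align*}
n\{\ell(\theta)-\ell(\widehat\theta)\}&=-\tfrac12|y|^2-\tfrac12|z|^2+\eps T+\eps^2F+O(\eps^3|w|^5),\\
S&=|y|^2-3\eps T_3-4\eps^2Q+O(\eps^3|w|^5).
\end{align*}
Both may be differentiated once in $w$, with remainder $O(\eps^3|w|^4)$.
\end{lemma}
\begin{proof}
The first line is Taylor's formula. Its gradient in $z$ at $z=0$ is $O(\eps|y|^2)$, so by
strong concavity the maximising $z$ is $O(\eps|y|^2)$. For such $z$, the terms involving
$z$ are $-\frac12|z|^2+\eps t_sz^s+O(\eps^3|y|^5)$, and this quadratic has maximum
$\frac12\eps^2\widehat a^{su}t_st_u$. Hence the quartic Taylor polynomial of
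$n\{\ell_p-\ell(\widehat\theta)\}$ is $-\frac12|y|^2+\eps T_3+\eps^2Q$. Now use
\eqref{euler} and Taylor's formula for $\ell_p'$ and $\ell_p''$.
\end{proof}

\noindent\textbf{Step 1. The identity.} Fix $\xi<0$ and put
\[
v=(1-2\xi)^{-1},\qquad d=v-1=2\xi v,\qquad \Phi=n\ell+\xi S,\qquad
\langle h\rangle=E_\theta(h\e^{\xi S}1_\Omega).
\]
By a \emph{polynomial} we mean a polynomial in $w$ whose coefficients are statistics, free
of $\theta$, that are uniformly bounded on $\Omega$ and converge in probability under each
$\theta$. All those defined above qualify. Since $\langle h\rangle$ is the integral of
$h\e^\Phi$ over the fixed set $\Omega$, differentiation gives, for every polynomial $h$,
\begin{equation}\label{stein}
\langle h\,\partial_j\Phi+\partial_jh\rangle=\eps D_j\langle h\rangle .
\end{equation}
This is legitimate because, for fixed $n$, $h\e^\Phi$ and its gradient are bounded on
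$\Omega$ by a multiple of $\e^{n\ell(\theta_0)}$.

In the limit $y$ and $z$ are independent, with laws $N(0,M)$ and $N(0,A)$, and $S=|y|^2$
is $\chi^2_q$. The weight $\e^{\xi S}$ then has mass $v^{q/2}$ and multiplies the
covariance of $y$ by $v$. Let $\EG_vh$ be the expectation of $h$ when its coefficients are
replaced by their limits and $y\sim N(0,vM)$, $z\sim N(0,A)$ are independent. By the bound
on fifth moments,
\begin{equation}\label{clt}
\langle h\rangle\to v^{q/2}\,\EG_vh\quad\text{pointwise and boundedly on $N_0$, if }\deg h\le4 .
\end{equation}
We write $\rightharpoonup$ for convergence of functions of $\theta$ as distributions on
$N_0$. It is implied by bounded pointwise convergence and is preserved by $D_j$.

\medskip
\noindent\textbf{Step 2. Odd polynomials.} Let $P=T-3\xi T_3$ be the cubic part of $\Phi$.

\begin{lemma}\label{odd}
If $h$ is an odd polynomial of degree at most three, then
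\[
\eps^{-1}\langle h\rangle\rightharpoonup v^{q/2}\{\EG_v(hP)-D_r\EG_v(hw^r)\}.
\]
\end{lemma}
\begin{proof}
Put $C=\widehat A+v\widehat M$. Every such $h$ is a sum of polynomials
$w^jg-C^{jr}\partial_rg$ with $g$ of degree $0$ or $2$, so we may take $h$ of this form.
By Lemma~\ref{taylor},
\[
C^{jr}\partial_r\Phi=-w^j+\eps C^{jr}\partial_rP+O(\eps^2|w|^3).
\]
Applying \eqref{stein} to $C^{jr}g$ and summing over $r$ therefore gives
\[
\eps^{-1}\langle h\rangle=\langle gC^{jr}\partial_rP\rangle-D_r\langle gC^{jr}\rangle+O(\eps).
\]
Pass to the limit with \eqref{clt}. Under $\EG_v$, the covariance of $w$ is the limit of
$C$, so normal integration by parts gives $\EG_v(gC^{jr}\partial_rP)=\EG_v(hP)$ and
$\EG_v(gC^{jr})=\EG_v(hw^r)$.
\end{proof}

\noindent\textbf{Step 3. The Stein equation for $S$.} By Lemma~\ref{taylor},
\begin{align*}
\Eul\Phi+(1-2\xi)S&=\{\Eul(n\ell)+S\}+\xi(\Eul S-2S)=\eps X+\eps^2Y+O(\eps^3|w|^5),\\
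X&=T_1+2T_2-3\xi T_3,\qquad Y=\textstyle\sum_kkF_k-4(1+2\xi)Q .
\end{align*}
Taking $h=y^j$ in \eqref{stein} and summing gives
$\langle\Eul\Phi+q\rangle=\eps D_j\langle y^j\rangle$. Hence
\[
f_n(\theta):=n\bigl\langle(1-2\xi)S-q\bigr\rangle
=\eps^{-1}\langle X\rangle+\langle Y\rangle-D_j\,\eps^{-1}\langle y^j\rangle+O(\eps).
\]
The polynomials $X$ and $y^j$ are odd, so Lemma~\ref{odd} and \eqref{clt} show that
\[
v^{-q/2}f_n\rightharpoonup\EG_v(XP+Y)-D_j\EG_v(Xw^j+Py^j)+D_jD_r\EG_v(y^jw^r).
\]

Write $\EG=\EG_1$. A term of odd degree in $y$ has mean zero, and for a term of degree $2k$
we have $\EG_v=v^k\EG$. Use $\xi v=d/2$, $(1-3\xi)v=1-d/2$ and
$\EG Q=\EG(F_4+\frac12T_2^2)$ to obtain
\begin{align*}
\EG_v(XP+Y)&=v\,\EG\bigl\{T_1^2+2T_0T_2+2F_2+(1-2d)T_1T_3
-\tfrac32d(1-\tfrac12d)T_3^2-4dQ\bigr\},\\
\EG_v(Xw^j+Py^j)&=v\,\EG\bigl\{2T_1y^j+2T_2z^j+(1-2d)T_3y^j\bigr\},\\
\EG_v(y^jw^r)&=v\,m^{jr}.
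\end{align*}
In the first line, $-4d\,\EG Q$ is the value of $v\,\EG\{2T_2^2+4F_4-4(1+2\xi)Q\}$.
Collecting powers of $d$, we find
\begin{equation}\label{weak}
f_n\rightharpoonup\tfrac1{12}v^{q/2+1}(A_1+2A_2d+3A_3d^2),
\end{equation}
where
\begin{align*}
A_1&=12\EG(T_1^2+2T_0T_2+T_1T_3+2F_2)-12D_u\EG(2T_1y^u+2T_2z^u+T_3y^u)+12D_jD_rm^{jr},\\
A_2&=12D_u\EG(T_3y^u)-\EG(12T_1T_3+12T_2^2+24F_4+9T_3^2),\\
A_3&=3\EG T_3^2 .
\end{align*}
These are the coefficients in Theorem~\ref{thm}, because pairing the normal variables gives
\[
\begin{array}{ll}
\EG T_3^2=\frac14[m,m,m]+\frac16(m,m,m),\quad&\EG T_1T_3=\frac14[m,m,a],\\[4pt]
\EG T_2^2=\frac14[m,a,m]+\frac12(m,m,a),&\EG T_0T_2=\frac14[m,a,a],\\[4pt]
\EG T_1^2=\frac14[a,m,a]+\frac12(m,a,a),&\EG T_3y^u=\frac12\kappa_{jrs}m^{jr}m^{su},\\[4pt]
\EG F_4=\frac18\kappa_{jrsu}m^{jr}m^{su},&\EG T_2z^u=\frac12\kappa_{jrs}m^{jr}a^{su},\\[4pt]
\EG F_2=\frac14\kappa_{jrsu}m^{jr}a^{su},&\EG T_1y^u=\frac12\kappa_{jrs}a^{jr}m^{su}.
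\end{array}
\]

\noindent\textbf{Step 4. The distribution function.} By Appendix~2, there are continuous
functions $c_i(\theta)$ with $\sum_ic_i=0$ such that, for each $\theta\in N_0$ and
uniformly in $x$,
\begin{equation}\label{exist}
\Pr\nolimits_\theta(\Omega,\,S\le x)=G_q(x)+n^{-1}\sum_{i=0}^3c_iG_{q+2i}(x)+o(n^{-1}).
\end{equation}
The function $\{(1-2\xi)x-q\}\e^{\xi x}$ has bounded variation on $[0,\infty)$, and its
integral against $\dd G_{q+2i}$ is $2iv^{q/2+i}$. So
$f_n\to2v^{q/2}\sum_iic_iv^i$ pointwise.

This limit equals the one in \eqref{weak}. Indeed, the $f_n$ are continuous and pointwise
bounded, so by Baire's theorem every ball contains a ball on which they are uniformly
bounded. There the two limits coincide, by dominated convergence. Both are continuous, so
they coincide throughout $N_0$. Thus, for $0<v<1$,
\[
24\sum_iic_iv^{i-1}=A_1+2A_2d+3A_3d^2 .
\]
Integrating from $v=1$ gives $24\sum_ic_iv^i=A_1d+A_2d^2+A_3d^3$. Since $d=v-1$, this says
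that $24c_i=R_i$, and \eqref{cdf} is \eqref{exist} at $\theta_0$. \qed

\section*{Appendix 2}
\subsection*{Localisation and existence of the expansion}

\noindent\textbf{The event $\Omega$.} Let $N$ be a closed ball centred at $\theta_0$, let
$\eta>0$, and define $\Omega$ by
\[
n^{-1}\textstyle\sum_iB(x_i)\le1+\sup_\theta E_\theta B,\qquad
\|U(\theta_0)\|\le\eta,\qquad\|\ell''(\theta_0)+K(\theta_0)\|\le\eta .
\]
On $\Omega$, the first four derivatives of $\ell$ are bounded and Lipschitz. If $N$ and
$\eta$ are small, it follows that $-\ell''\ge cI$ on $N$ for a constant $c>0$. In
Appendix~1, $\widehat\theta$ and $\widetilde\theta$ are the maximisers over $N$ and over
its slice through $\theta$. By (C2), this changes $S$ with probability $o(n^{-1})$ under
$\theta_0$.

Strong concavity puts both maximisers within $\|U(\theta)\|/c$ of $\theta$. Hence, after
decreasing $\eta$, there is a smaller concentric ball $N_1$ such that, on $\Omega$,
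$\widehat\theta\in N_1$ and $\widetilde\theta$ is interior to $N$ for all $\theta\in N_1$.
There $\ell_p$ inherits the concavity of $\ell$. It also inherits the smoothness, by the
implicit function theorem and $\ell_p'=U_1(\widetilde\theta)$.

Choose $N_0\subset N_1$ so small that, for $\theta\in N_0$, the means of $U(\theta_0)$ and
$\ell''(\theta_0)$ under $\theta$ are within $\eta/2$ of $0$ and $-K(\theta_0)$. The fifth
absolute moment of a centred sample mean is $O(n^{-5/2})$. This gives
$\Pr_\theta(\Omega^c)=O(n^{-5/2})$ and, since $\|w\|\le n^{1/2}\|U(\theta)\|/c$, the bound
on $E_\theta(\|w\|^51_\Omega)$. Finally, $w=-n^{1/2}K^{-1}U(\theta)+o_p(1)$, and the first
four derivatives of $\ell$ at $\widehat\theta$ converge in probability to their means at
$\theta$.

\medskip
\noindent\textbf{Proof of \eqref{exist}.} We quote Theorem~2 of \cite{BG1978}, in its
vector form; see also \cite{Skovgaard1981}.
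\begin{quote}
Let $\bar Z$ be the mean of $n$ independent copies of a vector $Z$ that has finite fourth
moments and satisfies Cram\'er's condition. Let $H$ be smooth near $E(Z)$ and vanish
there, and suppose that $n^{1/2}H(\bar Z)$ has limiting covariance $I$. Then, uniformly
over balls and with error $o(n^{-1})$, its distribution is given by the formal Edgeworth
density, that is, the standard normal density times $1+n^{-1/2}p_1+n^{-1}p_2$. Here $p_1$
is an odd polynomial and $p_2$ is an even polynomial of degree at most six. Their
coefficients, found by the delta method, are polynomials in the derivatives of $H$ at
$E(Z)$ and the moments of $Z$ up to order four.
\end{quote}
Fix $\theta\in N_0$, and let $\delta=\widehat\theta_1-\theta_1$ and
$J=-\int_0^1\ell_p''(\theta_1+t\delta)\,\dd t$. Then $\ell_p'(\theta_1)=J\delta$, so
$S=\|V\|^2$ with $V=n^{1/2}J^{1/2}\delta$. Define $V^*$ in the same way from the quartic
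Taylor polynomial $\ell^*$ of $\ell$ at $\theta$, using local maximisers. By the implicit
function theorem, $V^*=n^{1/2}H(\bar Z)$ for a smooth $H$, with $Z$ as in (C3), and its
limiting covariance is $I$.

The quoted theorem, applied to the standardised score, shows that
$\|U(\theta)\|\le\tau:=n^{-1/2}\log n$ with probability $1-o(n^{-1})$. With the same
probability, $\Omega$ holds and $\bar Z$ is in a fixed small neighbourhood of $E(Z)$. All
the maximisers involved are then within $O(\tau)$ of $\theta$. In that region the gradient
of $\ell-\ell^*$ is $O(\tau^4)$ and its Hessian is $O(\tau^3)$. So corresponding
maximisers differ by $O(\tau^4)$. As $\ell_p''$ is a Schur complement of
$\ell''(\widetilde\theta)$, the two matrices $J$ differ by $O(\tau^3)$. Therefore
$V-V^*=O(n^{1/2}\tau^4)=o(n^{-1})$.

A change of $o(n^{-1})$ in the radius changes the Edgeworth measure of a centred ball by
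$o(n^{-1})$, uniformly. So the expansion for $V^*$ holds for $V$ on the balls
$\|V\|^2\le x$. On such a ball $p_1$ contributes zero, and a term of degree $2i$ in $p_2$
contributes a multiple of $G_{q+2i}(x)$. This proves \eqref{exist}, and letting
$x\to\infty$ gives $\sum_ic_i=0$. The delta method gives the same result whether or not
redundant components of $Z$ are deleted. For the full vector, the moments and the
derivatives of $H$ are continuous in $\theta$, and hence so are the $c_i$. \qed

\end{document}
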